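\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\abcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Lifts of projective congruence groups by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Kiming, Sch\"utt and Verrill that counts the congruence subgroups of $\SL_2(\Z)$ with the same projective image as $\Gamma(N)$ and provides noncongruence ones for all $N>2$. The count comes from three row operations and the braid relation. A noncongruence lift is obtained, for all $N>2$ at once, by changing a sign on one edge of the coset graph.

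The same tools settle the cases of $\Gamma_0(N)$ and $\Gamma_1(N)$. Here the published statements need one correction: all lifts of the projective image of $\Gamma_0(7)$ are congruence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a congruence subgroup of $\SL_2(\Z)$ and let $\overline\Gamma$ be its image in $\PSL_2(\Z)$. Any subgroup of $\SL_2(\Z)$ with image $\overline\Gamma$ is called a {\it lift} of $\overline\Gamma$. Modular forms of even weight cannot tell the lifts apart. Nevertheless, as Kiming, Sch\"utt and Verrill showed in \cite{ksv}, a lift need not be a congruence subgroup.
\smallskip

Our first aim is a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem 1]{ksv}}]\label{Thm:gamma}
Let $N\in\N$.
\begin{enumerate}
\item The number of congruence lifts of $\overline{\Gamma(N)}$ equals
\[
\begin{cases}
1 & \text{for } N=1,\\
3 & \text{for odd } N>1,\\
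5 & \text{for } N=2,\\
9 & \text{for even } N>2.
\end{cases}
\]
\item For every $N>2$, some lift of $\overline{\Gamma(N)}$ is noncongruence.
\end{enumerate}
\end{thm}

With one more lemma, the method also covers the other two standard families.

\begin{thm}\label{Thm:gamma0}
Let $N\in\N$, and let $q(N)$ be the number of homomorphisms $(\Z/N)^\times\to\{\pm1\}$.
\smallskip

\noindent (i) If $N$ is divisible neither by $4$ nor by a prime $p\equiv3\pod4$, then $\Gamma_0(N)$ is the only lift of $\overline{\Gamma_0(N)}$.
\smallskip

\noindent (ii) For $N$ not as in (i), the group $\overline{\Gamma_0(N)}$ has exactly $1+\gcd(2,N)\,q(N)$ congruence lifts. In particular there are three when $N>1$ is a power of a prime $p\equiv3\pod4$: the group $\Gamma_0(N)$, its subgroup of matrices with square diagonal entries modulo $p$, and a third group given in section \ref{Proof:gamma0}.
\smallskip

\noindent (iii) For $N$ not as in (i), the group $\overline{\Gamma_0(N)}$ has a noncongruence lift if and only if $N\notin\{3,4,7,8\}$.
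\smallskip

\noindent (iv) The group $\overline{\Gamma_1(N)}$ has a noncongruence lift if and only if $N>4$.
\end{thm}

This contains \cite[Theorem 2]{ksv} and its completion by Kiming \cite[Theorems 2 and 3]{kiming}, with a single exception. Both papers assert that $\overline{\Gamma_0(7)}$ has a noncongruence lift, and this assertion is false; see Remark \ref{rem:7}.
\smallskip

The proofs in \cite{ksv} rest on a version of Wohlfahrt's level theorem \cite{wohlfahrt}, derived with the help of Dirichlet's theorem on primes. They also use presentations due to Frasch and Rademacher, and machine computations at several small levels. The simplest earlier treatment known to us is \cite{kiming}, which removes the machine computations. It retains the level theorem, analyses the groups $\Gamma/\Gamma(2N)$ prime by prime, and takes presentations from Rademacher and from Kulkarni's theory of Farey symbols \cite{kulkarni}.

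We need no bound on the level of a lift, no analysis of these finite groups, and no presentation other than that of $\PSL_2(\Z)$ itself. That presentation is the only result quoted in the proof of Theorem \ref{Thm:gamma}; not even the index of $\Gamma(N)$ enters. Put
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Our main tool is the following fact, whose proof takes three row operations.

\begin{prop}\label{Prop:rows}
Let $m,n\in\N$. A congruence subgroup that contains $T^m$ and $U^n$ contains every $\abcd abcd\in\SL_2(\Z)$ such that
\begin{equation}\label{eq:cond}
m\mid b,\qquad n\mid c,\qquad a\equiv1\pod{mn}.
\end{equation}
\end{prop}

The ingredients have precedents. Proposition \ref{Prop:rows} is a classical stable range argument, akin to the computation in \cite{wohlfahrt}, and the group defined by \eqref{eq:cond} is familiar from Vaserstein \cite{vaserstein}. The exponent chosen in Lemma \ref{Lem:braid} is the one used in Hsu's congruence test \cite{hsu} (see also \cite{hl}), and a $p$-adic form of the argument of that lemma appears in \cite{traces}. Section \ref{s:signs} applies the usual construction of double covers of a graph \cite{gt}. Counting lifts by linear algebra over $\F_2$, comparing the two counts, and passing from a level to its multiples are ideas of \cite{ksv} and \cite{kiming}, which we keep for Theorem \ref{Thm:gamma0}.
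\smallskip

Section \ref{s:prelim} translates lifts into characters. Section \ref{s:cong} lists the congruence characters, and section \ref{s:signs} constructs all characters. Section \ref{s:ex} works out the examples needed for Theorem \ref{Thm:gamma0}. The two theorems are deduced in sections \ref{Proof:gamma} and \ref{Proof:gamma0}. A reader interested only in Theorem \ref{Thm:gamma} may skip Lemma \ref{Lem:count} and section \ref{s:ex}.

\section{Preliminaries on characters}\label{s:prelim}

The letters $a,b,c,d$ always denote the entries of a matrix $A=\abcd abcd$. A {\it character} is a homomorphism to $\{\pm1\}$. On a group containing $-1$, a character $\chi$ is {\it even} if $\chi(-1)=1$ and {\it odd} otherwise. We identify the characters of $\overline\Gamma$ with the even characters of $\pm\Gamma=\langle\Gamma,-1\rangle$.

A character is {\it congruence} if its kernel is a congruence subgroup. Since the intersection of two congruence subgroups is again one, a character is congruence if and only if its restriction to any one congruence subgroup of its domain is.

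\begin{lem}\label{Lem:lifts}
Let $\Gamma$ be a congruence subgroup. The lifts of $\overline\Gamma$ other than $\pm\Gamma$ correspond bijectively to the odd characters of $\Gamma$ if $-1\in\Gamma$, and to all characters of $\Gamma$ if $-1\notin\Gamma$. Congruence lifts correspond to congruence characters.
\end{lem}

\begin{proof}
These lifts are the subgroups of index $2$ in $\pm\Gamma$ that avoid $-1$, that is, the kernels of the odd characters of $\pm\Gamma$. If $-1\notin\Gamma$, then each character of $\Gamma$ has exactly one odd extension to $\pm\Gamma=\{\pm1\}\times\Gamma$.
\end{proof}

\section{Congruence characters}\label{s:cong}

\begin{proof}[Proof of Proposition \ref{Prop:rows}]
Call the subgroup $H$, choose $M$ with $\Gamma(M)\le H$, and let $A$ satisfy \eqref{eq:cond}. Left multiplication by $T^{mk}$ replaces $a$ by $a+kmc$ and keeps $c$. Left multiplication by $U^{nk}$ replaces $c$ by $c+kna$ and keeps $a$. Neither operation affects \eqref{eq:cond} or the question whether $A\in H$. We perform three of them in turn.
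\begin{itemize}
\item Make $a$ prime to $M$. As $\gcd(a,mc)=1$, this is done by $T^{mk}$, where $k$ is the product of the primes that divide $M$ but not $a$.
\item Make $c\equiv n\pod M$. This is done by $U^{nk}$, where $ka\equiv1-c/n\pod M$.
\item Make $a\equiv1\pod M$. This is done by $T^{mk}$, where $k=(1-a)/(mn)$.
\end{itemize}
Now $\det A=1$ gives $A\equiv\abcd1bc{1+bc}=U^cT^b\pod M$. Since $U^cT^b\in H$, also $A\in H$.
\end{proof}

\begin{lem}\label{Lem:braid}
If $N$ is odd and $\chi$ is a congruence character of $\Gamma(N)$, then $\chi(T^N)=\chi(U^N)$.
\end{lem}

\begin{proof}
Choose $e\ge1$ and an odd multiple $M$ of $N$ such that $\chi$ is trivial on $\Gamma(2^eM)$. Let $k\equiv1\pod{2^e}$ and $k\equiv0\pod M$. Then
\[
T^kU^{-k}T^k\equiv U^{-k}T^kU^{-k}\pod{2^eM},
\]
because both sides are $\abcd01{-1}0$ modulo $2^e$ and the identity modulo $M$. Applying $\chi$ gives $\chi(U^k)=\chi(T^k)$, and $k$ is an odd multiple of $N$.
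\end{proof}

Some congruence characters can be written down at once. Reduction modulo $2$, followed by the sign of $\SL_2(\F_2)\cong S_3$, is an even character $\eps$ of $\SL_2(\Z)$ with $\eps(T)=\eps(U)=-1$. Next, the map
\begin{equation}\label{eq:log}
\Gamma(N)\longrightarrow M_2(\Z/N),\qquad A\longmapsto (A-1)/N \bmod N,
\end{equation}
takes products to sums. For even $N$ it therefore yields three characters of $\Gamma(N)$:
\[
\alpha(A)=(-1)^{(a-1)/N},\qquad\beta(A)=(-1)^{b/N},\qquad\gamma(A)=(-1)^{c/N}.
\]
The formula for $\gamma$ defines an even character on all of $\Gamma_0(N)$, since diagonal entries there are odd when $N$ is even. Finally, we regard a character $\psi$ of $(\Z/N)^\times$ as the character $A\mapsto\psi(a)$ of $\Gamma_0(N)$.

\begin{prop}\label{Prop:list}
The following table lists each congruence character of $\Gamma$ exactly once. Here $i,j,l\in\{0,1\}$, and $\psi$ runs over the characters of $(\Z/N)^\times$.
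\[
\renewcommand\arraystretch{1.3}
\begin{array}{|l|ccc|}
\hline
\Gamma&\Gamma(N)&\Gamma_1(N)&\Gamma_0(N)\\
\hline
N\text{ odd}&\eps^i&\eps^i&\eps^i\psi\\
N\text{ even}&\beta^i\gamma^j\alpha^l&\eps^i\gamma^j&\eps^i\gamma^j\psi\\
\hline
\end{array}
\]
In particular, all congruence characters of $\Gamma(N)$ are trivial on $\Gamma(2N)$.
\end{prop}

\begin{proof}
Put $m=N$ in the first column and $m=1$ in the other two. We evaluate characters on the pair $(T^m,U^N)$. For odd $N$, the character $\eps$ gives $(-1,-1)$, and every congruence character gives two equal signs by Lemma \ref{Lem:braid}. For even $N$, the character with exponent $i$ gives $(-1,1)$, and $\gamma$ gives $(1,-1)$. The characters $\alpha$ and $\psi$ give $(1,1)$.

Hence exactly one choice of the factors with exponents $i,j$ agrees on this pair with a given congruence character $\chi$. Dividing by these factors, we may assume $\chi(T^m)=\chi(U^N)=1$, and we apply Proposition \ref{Prop:rows} to $\ker\chi$ with $n=N$.

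In the first column, we find that $\chi$ factors through the homomorphism $A\mapsto(a-1)/N\in\Z/N$ given by \eqref{eq:log}. This map is onto, as it sends $\abcd{1+N}{-N}{N}{1-N}$ to $1$. So $\chi=1$ for odd $N$, and $\chi=\alpha^l$ with a unique $l$ for even $N$.

In the other two columns, we find that $\chi$ is trivial on $\Gamma_1(N)$. It remains to note that $A\mapsto a$ identifies $\Gamma_0(N)/\Gamma_1(N)$ with $(\Z/N)^\times$.
\end{proof}

\section{Sign changes}\label{s:signs}

Write $P=\PSL_2(\Z)$, and denote a matrix and its image in $P$ by the same letter. With $S=\abcd0{-1}10$ and $R=\abcd1{-1}10$ we have the classical presentation (see \cite{alperin})
\[
P=\langle S,R\mid S^2=R^3=1\rangle,
\]
and $T=RS$ in $P$.

Let $\overline\Gamma\le P$ have finite index, and let $X=P/\overline\Gamma$, with base point $o=\overline\Gamma$. Take any function $f:X\to\{\pm1\}$ with $f(Sx)=f(x)$ for all $x$. The rules
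\begin{equation}\label{eq:action}
S(x,t)=(Sx,f(x)t),\qquad R(x,t)=(Rx,t)
\end{equation}
respect $S^2=R^3=1$. So they define an action of $P$ on $X\times\{\pm1\}$, which commutes with $t\mapsto-t$. The group $\overline\Gamma$ permutes the two points above $o$, and thus
\[
A(o,t)=(o,\chi_f(A)t)
\]
defines a character $\chi_f$ of $\overline\Gamma$. Since $T(x,t)=(Tx,f(x)t)$, we have
\begin{equation}\label{eq:cusp}
\chi_f(g^{-1}T^Ng)=\prod_{k=0}^{N-1}f(T^kgo)
\qquad\text{whenever } g\in P \text{ and } g^{-1}T^Ng\in\overline\Gamma .
\end{equation}

This is all that Theorem \ref{Thm:gamma} requires. For Theorem \ref{Thm:gamma0} we also count the characters. The formula is a consequence of the known structure of $\overline\Gamma$ (cf.\ \cite{kulkarni}), but it is quickly read off from \eqref{eq:action}.

\begin{lem}\label{Lem:count}
Let $\mu=\#X$, and let $\nu_2$ and $\nu_3$ be the numbers of fixed points of $S$ and $R$ on $X$. Then $\overline\Gamma$ has exactly $2^r$ characters, where
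\[
r=1+\frac{\nu_2}2+\frac{\mu-4\nu_3}6 .
\]
\end{lem}

\begin{proof}
There are $s=(\mu+\nu_2)/2$ orbits of $S$ and $v=(\mu+2\nu_3)/3$ orbits of $R$ on $X$, and $r=s-(v-1)$. The functions $f$ form a group of order $2^s$, and $f\mapsto\chi_f$ is a homomorphism. We show that it is onto and that its kernel has order $2^{v-1}$.

Let $\chi\ne1$ be a character of $\overline\Gamma$, and consider the two-to-one map $P/\ker\chi\to X$. Above one point of each $R$-orbit label the two points $+1$ and $-1$, and transport the labels by $R$. This is consistent: if $Rx=x$, then $R$ fixes both points above $x$, because $R^3=1$. The labels identify $P/\ker\chi$ with $X\times\{\pm1\}$, and the action takes the form \eqref{eq:action} for some $f$, which is $S$-invariant because $S^2=1$. Then $\chi=\chi_f$.

Next, $\chi_f=1$ holds exactly when the orbit of $(o,1)$ is the graph of a function $u:X\to\{\pm1\}$. The graph of a function $u$ is an orbit exactly when $u(Rx)=u(x)$ and $f(x)=u(x)u(Sx)$ for all $x$. So the kernel is in bijection with the $R$-invariant functions $u$ with $u(o)=1$, of which there are $2^{v-1}$.
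\end{proof}

\section{Examples}\label{s:ex}

For $\Gamma_0(N)$, taking first columns identifies $X$ with $\PP^1(\Z/N)$. Hence $\mu=N\prod_{p\mid N}(1+1/p)$, while $\nu_2$ and $\nu_3$ are the numbers of roots of $x^2+1$ and $x^2-x+1$ in $\Z/N$; cf.\ \cite[Proposition 1.43]{shimura}.

Of the $2^r$ characters of $\overline{\Gamma_0(N)}$, let $2^{r_0}$ be congruence. Since $\eps$ and $\gamma$ are even, Proposition \ref{Prop:list} gives
\[
r_0=\gcd(2,N)+\log_2\#\{\text{even characters of }(\Z/N)^\times\}.
\]

\begin{ex}\label{ex:pp}
Let $N>1$ be a power of an odd prime $p$. The only nontrivial character of $(\Z/N)^\times$ is the Legendre symbol. If $p\equiv1\pod4$ it is even and $\nu_2=2$; otherwise it is odd and $\nu_2=0$. In both cases $r_0=1+\nu_2/2$, so
\[
r-r_0=\frac{\mu-4\nu_3}6 .
\]
As $\nu_3\le2$ and $\mu>N$, this is positive for $N>7$. For $N=3,5,7$ the pair $(\mu,\nu_3)$ is $(4,1)$, $(6,0)$, $(8,2)$. Thus $r=r_0$ precisely for $N=3$ and $N=7$.
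\end{ex}

\begin{ex}\label{ex:table}
We need five further levels, all of which have $\nu_2=0$.
\[
\begin{array}{|c|ccccc|}
\hline
N&6&8&14&16&21\\
\hline
\mu&12&12&24&24&32\\
\nu_3&0&0&0&0&2\\
r&3&3&5&5&5\\
r_0&2&3&2&3&2\\
\hline
\end{array}
\]
\end{ex}

\begin{ex}\label{ex:gamma1}
For $N=7$ and $N=8$, the group $\overline{\Gamma_1(N)}$ has index $\varphi(N)/2$ in $\overline{\Gamma_0(N)}$, so it has $\mu=24$. It has $\nu_3=0$, since the conjugates of $\pm R$ have trace $\pm1\not\equiv2\pod N$. Hence $\Gamma_1(N)\cong\overline{\Gamma_1(N)}$ has at least $2^5$ characters. By Proposition \ref{Prop:list}, at most four of them are congruence.
\end{ex}

\section{Proof of Theorem \ref{Thm:gamma}}\label{Proof:gamma}

\begin{proof}[Proof of (1)]
We combine Lemma \ref{Lem:lifts} with Proposition \ref{Prop:list}. For $N>2$ we have $-1\notin\Gamma(N)$, so there are $1+2$ congruence lifts if $N$ is odd and $1+8$ if $N$ is even. For $N\le2$ only the odd characters count. For $N=1$ both listed characters are even, which leaves one congruence lift. For $N=2$ we have $\alpha(-1)=-1$, so four of the eight characters are odd, and there are $1+4$ congruence lifts.
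\end{proof}

\begin{proof}[Proof of (2)]
Apply section \ref{s:signs} to $\overline{\Gamma(N)}$, so that $go=ho$ means $g\equiv\pm h\pod N$. Let $f$ be $-1$ at $o$ and $So$, and $1$ elsewhere. Then $f(go)=-1$ forces the bottom row of $g$ to be $\pm(0,1)$ or $\pm(1,0)$ modulo $N$.

Among the points $T^ko$ with $0\le k<N$, only the first has $f=-1$. Among the points $T^kU^2o$ none has, because $T^kU^2$ has bottom row $(2,1)$ and $N>2$. By \eqref{eq:cusp},
\[
\chi_f(T^N)=-1,\qquad\chi_f(U^{-2}T^NU^2)=1 .
\]
These two matrices are congruent modulo $2N$, since $T^N\equiv1\pod N$ and $U^2\equiv1\pod2$. So $\chi_f$ is nontrivial on $\Gamma(2N)$, and by Proposition \ref{Prop:list} it is not congruence. By Lemma \ref{Lem:lifts}, the corresponding lift
\[
\{\chi_f(A)A\mid A\in\Gamma(N)\}
\]
is a noncongruence subgroup.
\end{proof}

\section{Proof of Theorem \ref{Thm:gamma0}}\label{Proof:gamma0}

\begin{proof}[Proof of (i)]
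We use the argument of \cite{ksv}. By the hypothesis, $-1$ is a square modulo $N$, say $x^2+1=yN$. The matrix $\abcd x{-y}N{-x}\in\Gamma_0(N)$ has square $-1$. Hence $\Gamma_0(N)$ has no odd character, and Lemma \ref{Lem:lifts} applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Now $(\Z/N)^\times$ has an odd character $\psi_0$: take the nontrivial character modulo $4$, or the Legendre symbol of a prime divisor $p\equiv3\pod4$ of $N$. So exactly half of the $2\gcd(2,N)\,q(N)$ characters of $\Gamma_0(N)$ in Proposition \ref{Prop:list} are odd, and Lemma \ref{Lem:lifts} gives the count. If $N$ is a power of $p$, then $q(N)=2$ and $\psi_0=\left(\frac{\cdot}{p}\right)$, and the three lifts are $\Gamma_0(N)$, $\ker\psi_0$ and $\ker(\eps\psi_0)$.
\end{proof}

The last two parts both follow from one statement about even characters.

\begin{lem}\label{Lem:even}
All characters of $\overline{\Gamma_0(N)}$ are congruence if and only if $N$ divides one of $3$, $7$, $8$.
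\end{lem}

\begin{proof}
A noncongruence character at level $N$ restricts to one at every multiple of $N$. By Examples \ref{ex:pp} and \ref{ex:table} there is none at the levels $3$, $7$, $8$, and hence none at their divisors. Every other $N$ is divisible by an odd prime power other than $1$, $3$, $7$, or by one of $6$, $14$, $16$, $21$. At each of these levels the same examples give $r>r_0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Multiplication by the congruence character $\psi_0$ exchanges the even and the odd characters of $\Gamma_0(N)$. So there is an odd noncongruence character if and only if there is an even one. The claim follows from Lemmas \ref{Lem:lifts} and \ref{Lem:even}, the levels $1$ and $2$ being covered by (i).
\end{proof}

\begin{proof}[Proof of (iv)]
For $N\le4$ we have $\overline{\Gamma_1(N)}=\overline{\Gamma_0(N)}$, and all lifts are congruence by (i) and (iii). For $N>4$ we have $-1\notin\Gamma_1(N)$, so by Lemma \ref{Lem:lifts} any noncongruence character of $\Gamma_1(N)$ gives a noncongruence lift. Example \ref{ex:gamma1} provides one for $N=7,8$. For all other $N>4$, restrict the character provided by Lemma \ref{Lem:even}.
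\end{proof}

\begin{rem}\label{rem:7}
By (ii) and (iii), the group $\overline{\Gamma_0(7)}$ has exactly three lifts, and all are congruence. This can be checked against \cite{ksv} itself. For a prime $p\equiv7\pod{12}$, Lemma 30 of that paper gives the number of noncongruence lifts of $\overline{\Gamma_0(p)}$ as $2^{s-2}-2$, where $s=2[p/12]+3$. The number is said there to be positive, but it vanishes for $p=7$. The oversight passed into \cite[Theorem 2(iii)]{ksv} and from there into \cite[Theorem 2]{kiming}. Theorem \ref{Thm:gamma0} confirms every other case of those two statements, including the case of $\overline{\Gamma_1(7)}$ and that of $\overline{\Gamma_0(N)}$ for all multiples $N>7$ of $7$.
\end{rem}

\end{document}
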